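\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\calP}{\mathcal P}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\Zone}{Z_\alpha^{(1)}}
\newcommand{\Ztwo}{Z_\alpha^{(2)}}

\title{A short proof of the functional central limit theorem\\ for the Ewens--Pitman model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the functional central limit theorem of \citet{wang26}, in both its annealed and its quenched form, for the number of components in a Chinese restaurant process with parameters $\alpha\in(0,1)$ and $\theta>-\alpha$. The theorem describes jointly the fluctuations caused by sampling and those caused by the random frequencies. We run the associated urn scheme in continuous time without normalizing its rates. For $\theta=0$ the number of occupied urns is then exactly a Poisson process. One characteristic function identifies the joint limit, and tightness follows from Donsker's theorem and Jensen's inequality. No limit theorem for urn schemes is used.

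\medskip
\noindent\emph{Keywords:} Chinese restaurant process; functional central limit theorem; infinite urn model; Poisson point process.
\end{abstract}

\section{Introduction and main result}

The Chinese restaurant process with parameters $(\alpha,\theta)$ generates a sequence of exchangeable random partitions, known as the Ewens--Pitman model. For $\alpha=0$ these follow the Ewens sampling formula, and the number of components grows logarithmically \citep{arratia03}. We are concerned with the range $\alpha\in(0,1)$, $\theta>-\alpha$, where the growth is polynomial. See \citet[Chapter 3]{pitman06} for background and Section~\ref{sec:prelim} for definitions.

Write $K_n$ for the number of components of the partition of $\{1,\dots,n\}$, with $K_0=0$. Let $P_1^\downarrow>P_2^\downarrow>\cdots$ be the ranked asymptotic frequencies of the components, and let $\calP$ be the $\sigma$-algebra they generate. Then $K_n/n^\alpha$ converges almost surely to the $\alpha$-diversity
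\begin{equation}\label{eq:S}
S_\alpha:=\Gamma(1-\alpha)\lim_{j\to\infty}j(P_j^\downarrow)^\alpha .
\end{equation}
Given $\calP$, one may regard $K_n$ as the number of urns occupied by $n$ balls thrown independently with probabilities $(P_j^\downarrow)_{j\in\N}$, so that
\begin{equation}\label{eq:mean}
\EE(K_n\mid\calP)=\sum_{j\ge1}\bigl(1-(1-P_j^\downarrow)^n\bigr).
\end{equation}

Two centerings of $K_n$ have been studied. The central limit theorem for $K_n-\EE(K_n\mid\calP)$ comes from the work of \citet{karlin67} on infinite urn schemes, and functional versions are due to \citet{durieu16} and \citet{chebunin16}. The central limit theorem for $K_n-n^\alpha S_\alpha$ was proved by \citet{bercu24} with martingale methods. \citet{wang26} connected the two by finding the joint limit of
\[
W_n(t):=\frac{K_{\floor{nt}}-\EE(K_{\floor{nt}}\mid\calP)}{n^{\alpha/2}},\qquad
Y_n(t):=\frac{\EE(K_{\floor{nt}}\mid\calP)-\floor{nt}^\alpha S_\alpha}{n^{\alpha/2}},\qquad t\in[0,1].
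\]
Let $\Zone$ and $\Ztwo$ be continuous centered Gaussian processes on $[0,\infty)$, independent of each other and of $\calP$, with
\begin{equation}\label{eq:cov}
\begin{aligned}
\Cov\bigl(\Zone(s),\Zone(t)\bigr)&=(s+t)^\alpha-(s\vee t)^\alpha,\\
\Cov\bigl(\Ztwo(s),\Ztwo(t)\bigr)&=s^\alpha+t^\alpha-(s+t)^\alpha .
\end{aligned}
\end{equation}
Our purpose is to give a simpler proof of Wang's theorem.

\begin{theorem}[{\citealp[Theorem 1.1]{wang26}}]\label{thm:main}
For all $\alpha\in(0,1)$ and $\theta>-\alpha$, as $n\to\infty$,
\[
(W_n,Y_n)\Rightarrow\bigl(S_\alpha^{1/2}\Zone,\,S_\alpha^{1/2}\Ztwo\bigr)\quad\text{in }D[0,1]^2 .
\]
\end{theorem}

Here $\Rightarrow$ is convergence in distribution and $D[0,1]$ has the Skorokhod $J_1$ topology. Wang also obtained a stronger, quenched statement. We prove it in full as Theorem~\ref{thm:quenched}.

The original proof treats the two coordinates separately. The limit of $W_n$ is imported from \citet{durieu16}. A Poissonized version of $Y_n$ is written as an improper integral of a Poisson process, read at a random speed that depends on the process itself. The speed is decoupled from the process, the integral is truncated, and its finite-dimensional convergence and tightness are proved conditionally. A further argument joins the two coordinates. \citet{garza26} followed this approach for the number of components of a given size.

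We treat both coordinates at once. For $\theta=0$ the frequencies are proportional to $\Gamma_j^{-1/\alpha}$, where $(\Gamma_j)_{j\in\N}$ are the points of a standard Poisson process. Let urn $j$ receive balls at rate $\Gamma_j^{-1/\alpha}$, \emph{without dividing by the sum of the rates}. The number of occupied urns and its conditional mean are then two linear functionals of one Poisson point process. They are therefore asymptotically jointly Gaussian, and the independence of $\Zone$ and $\Ztwo$ is the orthogonality of two kernels. Moreover, the number of occupied urns is itself a Poisson process, so its tightness is Donsker's theorem. Its conditional mean inherits tightness by Jensen's inequality. The diversity $S_\alpha$ enters only at the end, through a change of time.

Beyond the classical representation in Lemma~\ref{lem:rep}, we use only textbook facts on Poisson processes, martingales and weak convergence. None of the limit theorems mentioned above is needed.

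\begin{remark}
Several ingredients come from earlier work. Sampling species at rates given by the points of a Poisson process goes back to McCloskey; see \citet[Section 5.2]{pitman18}, and \citet{pitman03} for the resulting partitions. Poissonization of urn schemes was used by \citet{karlin67}, and de-Poissonization by a random change of time by \citet{durieu16}. Kernels like ours appear in the stochastic-integral representations of the limit processes in \citet{fu20} and \citet{garza26}. From \citet{wang26} we keep the reduction to $\theta=0$ by a change of measure, and the idea of cutting the Poisson process at the conditioning level and bounding the initial piece by the law of the iterated logarithm. The simplification lies in proving the joint limit theorem in the unnormalized time scale (Lemma~\ref{lem:clt}).
\end{remark}

\begin{remark}
\citet{wang26} introduces $\calP$ through the unranked frequencies $(P_j)_{j\in\N}$, and works with balls that are conditionally i.i.d.\ given $\calP$. The centering there is thus \eqref{eq:mean} (see Section 3.2 of that paper), and $W_n,Y_n$ are the same processes as here. In the urn scheme the labeling of the urns is immaterial. One should not, however, condition on the order in which the sample itself discovers them: the conditional mean of $K_2$ would then be $2-P_1$ instead of $2-\sum_jP_j^2$. We define $\calP$ by the ranked frequencies to avoid this ambiguity.
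\end{remark}

Section~\ref{sec:prelim} constructs the model from Poisson processes. Section~\ref{sec:proof} contains the quenched theorem and its proof.

\section{Preliminaries on the Chinese restaurant process}\label{sec:prelim}

The first customer of the restaurant sits alone. When $n$ customers occupy $k$ tables, the next one joins a given table of $i$ customers with probability $(i-\alpha)/(n+\theta)$, and opens a new table with probability $(\theta+k\alpha)/(n+\theta)$. The tables are the components of the partition. The proportion of customers at the $j$-th table converges almost surely to a limit $P_j$, and $(P_j^\downarrow)_{j\in\N}$ is the decreasing rearrangement of these limits.

We quote two classical facts. The first is the representation theorem of \citet{kingman78}; see \citet[Theorem 2.2]{pitman06}. The second combines \citet[Theorem 3.2]{pitman06} with \citet[Propositions 10 and 14]{pitman97}.

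\begin{lemma}\label{lem:rep}
Let $\alpha\in(0,1)$ and $\theta>-\alpha$.
\begin{enumerate}
\item[(i)] Given $\calP$, the sequence $(K_n)_{n\in\N}$ is distributed as the successive numbers of distinct values in an i.i.d.\ sample from $(P_j^\downarrow)_{j\in\N}$.
\item[(ii)] Under a probability $\PP$, let $(\Gamma_j)_{j\in\N}$ be the arrival times of a standard Poisson process $N$, and set $R:=\bigl(\sum_j\Gamma_j^{-1/\alpha}\bigr)^{-1}\in(0,\infty)$. Then $\EE R^\theta<\infty$, and under
\[
\dd\PP_\theta:=Q\,\dd\PP,\qquad Q:=R^\theta/\EE R^\theta,
\]
the sequence $(R\,\Gamma_j^{-1/\alpha})_{j\in\N}$ has the law of $(P_j^\downarrow)_{j\in\N}$.
\end{enumerate}
\end{lemma}

We may therefore take $P_j^\downarrow=R\,\Gamma_j^{-1/\alpha}$. Put $c:=\Gamma(1-\alpha)$. Since $\Gamma_j\sim j$, \eqref{eq:S} gives
\begin{equation}\label{eq:SR}
S_\alpha=cR^\alpha,\qquad \Gamma_j=c^{-1}S_\alpha(P_j^\downarrow)^{-\alpha},\qquad \calP=\sigma(\Gamma_j:j\in\N).
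\end{equation}

To add the balls, let $(\Lambda_j)_{j\in\N}$ be independent standard Poisson processes, independent of $N$. Let urn $j$ contain $\Lambda_j(t\Gamma_j^{-1/\alpha})$ balls at time $t$, and let $\widetilde K(t)$ be the number of urns occupied at that time. Given $\calP$, balls arrive at total rate $1/R$ and choose their urns independently according to $(P_j^\downarrow)_{j\in\N}$. So the $k$-th ball arrives at time $RG_k$, where $(G_k)_{k\in\N}$ are the arrival times of a standard Poisson process independent of $\calP$. Set $G_0:=0$ and
\begin{equation}\label{eq:embed}
K_k:=\widetilde K(RG_k),\qquad k\ge0 .
\end{equation}
As $Q$ is $\calP$-measurable, conditional laws given $\calP$ are the same under $\PP$ and $\PP_\theta$. By Lemma~\ref{lem:rep}, under $\PP_\theta$ the sequences $(P_j^\downarrow)$ and $(K_k)$ have the same joint law as in the $(\alpha,\theta)$ restaurant. We work with this construction from now on. Note that $W_n$ and $Y_n$ are the same random elements for every $\theta$; only the measure changes.

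\section{The quenched functional central limit theorem}\label{sec:proof}

Let $(\epsilon_n)_{n\in\N}$ be positive numbers such that
\begin{equation}\label{eq:eps}
m_n:=\epsilon_nn^\alpha\uparrow\infty\qquad\text{and}\qquad\epsilon_n\log\log n\to0,
\end{equation}
and set $\calP_n:=\sigma(N(x):x\le m_n)$. By \eqref{eq:SR}, these $\sigma$-algebras are determined by the frequencies and increase to $\calP$. The next theorem asserts almost sure weak convergence in the sense of \citet{grubel16}.

\begin{theorem}[{\citealp[Theorem 3.1]{wang26}}]\label{thm:quenched}
Let $\alpha\in(0,1)$ and $\theta>-\alpha$, and assume \eqref{eq:eps}. For every bounded continuous $F:D[0,1]^2\to\mathbb R$,
\[
\lim_{n\to\infty}\EE_\theta\bigl(F(W_n,Y_n)\bigm|\calP_n\bigr)
=\EE_\theta\bigl(F(S_\alpha^{1/2}\Zone,S_\alpha^{1/2}\Ztwo)\bigm|\calP\bigr)\quad\text{almost surely.}
\]
\end{theorem}

Theorem~\ref{thm:main} follows by taking expectations.

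Write $\PP^n_\omega$ and $\EE^n_\omega$ for the conditional law and expectation under $\PP$ given $\calP_n$, at the sample point $\omega$. Explicitly, $\PP^n_\omega$ keeps the points $\Gamma_j(\omega)\le m_n$, and resamples the Poisson points in $(m_n,\infty)$ and all the $\Lambda_j$. Under these laws, every integrable $\calP$-measurable variable $H$ is asymptotically constant:
\begin{equation}\label{eq:freeze}
\EE^n_\omega|H-H(\omega)|\to0\quad\text{for almost every }\omega .
\end{equation}
Indeed, by martingale convergence, for almost every $\omega$ we have $\EE^n_\omega|H-q|\to|H(\omega)-q|$ for all rational $q$. The upper limit in \eqref{eq:freeze} is then at most $2|H(\omega)-q|$, which can be made arbitrarily small.

\begin{proof}[Reduction of Theorem~\ref{thm:quenched} to $\theta=0$]
Put $F_n:=F(W_n,Y_n)$. Bayes' formula and \eqref{eq:freeze} with $H=Q$ give, for almost every $\omega$,
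\[
\EE_\theta(F_n\mid\calP_n)(\omega)=\frac{\EE^n_\omega(QF_n)}{\EE^n_\omega Q}
=\frac{Q(\omega)\,\EE^n_\omega F_n+o(1)}{Q(\omega)+o(1)}=\EE^n_\omega F_n+o(1).
\]
The claimed limit is the same function of $S_\alpha$ for every $\theta$, so it suffices to treat $\theta=0$. (This is an instance of the merging theorem of \citealp{blackwell62}.)
\end{proof}

In the rest of the proof we work under $\PP$.

\subsection{The Poissonized model}

Let $E_j$ be the first arrival time of $\Lambda_j$, so that urn $j$ becomes occupied at time $\tau_j:=E_j\Gamma_j^{1/\alpha}$. By the marking theorem, the pairs $(\Gamma_j,E_j)$ form a Poisson point process on $(0,\infty)^2$ with intensity $\mu(\dd x\,\dd y)=e^{-y}\,\dd x\,\dd y$. (For this and the other facts on Poisson processes used below, see \citealp{kingman93}.) For $f\in L^1(\mu)$ write
\[
\mu(f):=\int f\,\dd\mu,\qquad M(f):=\sum_{j\ge1}f(\Gamma_j,E_j)-\mu(f).
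\]
We need two kernels, the second being the average of the first over $y$:
\begin{equation}\label{eq:kernels}
a_t(x,y):=\ind{x\le(t/y)^\alpha},\qquad
b_t(x):=\int_0^\infty a_t(x,y)e^{-y}\,\dd y=1-e^{-tx^{-1/\alpha}},\qquad t\ge0 .
\end{equation}
Both have $\mu$-integral $\int_0^\infty(t/y)^\alpha e^{-y}\,\dd y=ct^\alpha$. Since $a_t(\Gamma_j,E_j)=\ind{\tau_j\le t}$,
\[
M(a_t)=\widetilde K(t)-ct^\alpha,\qquad M(b_t)=\EE(\widetilde K(t)\mid\calP)-ct^\alpha .
\]
Set $A_n(t):=n^{-\alpha/2}M(a_{nt})$ and $B_n(t):=n^{-\alpha/2}M(b_{nt})$ for $t\ge0$.

\begin{proposition}\label{prop:poisson}
For almost every $\omega$ and all $T>0$, under $\PP^n_\omega$,
\[
(A_n,B_n)\Rightarrow(A,B):=c^{1/2}\bigl(\Zone+\Ztwo,\,\Ztwo\bigr)\quad\text{in }D[0,T]^2 .
\]
\end{proposition}

To prove this, discard the urns that $\calP_n$ sees, and define
\[
\widehat A_n(t):=n^{-\alpha/2}M\bigl(a_{nt}\ind{x>m_n}\bigr),\qquad
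\widehat B_n(t):=n^{-\alpha/2}M\bigl(b_{nt}\ind{x>m_n}\bigr).
\]
This pair is independent of $\calP_n$, so it has the same law under $\PP^n_\omega$ as under $\PP$. The proposition is therefore a consequence of Slutsky's lemma and the next two lemmas.

\begin{lemma}\label{lem:clt}
Under $\PP$, $(\widehat A_n,\widehat B_n)\Rightarrow(A,B)$ in $D[0,T]^2$ for all $T>0$.
\end{lemma}

\begin{proof}
Let $f$ be a finite linear combination of the kernels $a_t,b_t$, and let $X_n$ be the same combination of the variables $\widehat A_n(t),\widehat B_n(t)$. We have $a_{nt}(n^\alpha x,y)=a_t(x,y)$, and likewise for $b$. Campbell's formula thus gives
\[
\EE e^{iX_n}=\exp\biggl(\int_{\{x>\epsilon_n\}}n^\alpha\Bigl(e^{if/n^{\alpha/2}}-1-\frac{if}{n^{\alpha/2}}\Bigr)\dd\mu\biggr)\to e^{-\mu(f^2)/2},
\]
because the integrand is dominated by $f^2/2\in L^1(\mu)$. So the finite-dimensional limits are centered Gaussian, and their covariances are the inner products of the kernels in $L^2(\mu)$. From \eqref{eq:kernels} and the identities $b_sb_t=b_s+b_t-b_{s+t}$ and $a_sa_t=a_{s\wedge t}$ we get
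\begin{align*}
\mu\bigl((a_s-b_s)b_t\bigr)&=0,\\
\mu(b_sb_t)&=c\bigl(s^\alpha+t^\alpha-(s+t)^\alpha\bigr),\\
\mu\bigl((a_s-b_s)(a_t-b_t)\bigr)&=\mu(a_{s\wedge t})-\mu(b_sb_t)=c\bigl((s+t)^\alpha-(s\vee t)^\alpha\bigr).
\end{align*}
By \eqref{eq:cov}, these are the covariances of $(A-B,B)$.

For tightness, let $w_T(g,\delta):=\sup\{|g(t)-g(s)|:s,t\in[0,T],\,|t-s|\le\delta\}$. By the mapping theorem, the times $\tau_j$ with $\Gamma_j>m_n$ form a Poisson process. Hence $\widehat A_n$ has the law of $\overline N_n\circ\lambda_n$, where
\[
\overline N_n(u):=\frac{N(n^\alpha u)-n^\alpha u}{n^{\alpha/2}},\qquad\lambda_n(t):=\mu\bigl(a_t\ind{x>\epsilon_n}\bigr).
\]
For $s\le t$ we have $0\le\lambda_n(t)-\lambda_n(s)\le\mu(a_t-a_s)\le c(t-s)^\alpha$. Moreover, $\widehat B_n$ is continuous and $\widehat B_n(t)=\EE(\widehat A_n(t)\mid\calP)$, so Jensen's inequality gives $w_T(\widehat B_n,\delta)\le\EE(w_T(\widehat A_n,\delta)\mid\calP)$. Therefore
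\[
\EE\,w_T(\widehat B_n,\delta)\le\EE\,w_T(\widehat A_n,\delta)\le\EE\,w_{cT^\alpha}(\overline N_n,c\delta^\alpha).
\]
By Donsker's theorem $\overline N_n$ converges to Brownian motion, and by Doob's inequality the last modulus is bounded in $L^2$, uniformly in $n$ and $\delta$. So the right-hand side tends to $0$ as $n\to\infty$ and then $\delta\downarrow0$. Since $\widehat A_n(0)=\widehat B_n(0)=0$, both sequences are tight and their limit points are continuous \citep[Section 13]{billingsley99}.
\end{proof}

\begin{lemma}\label{lem:initial}
Let $\Delta_n:=\sup_{t\ge0}|A_n(t)-\widehat A_n(t)|+\sup_{t\ge0}|B_n(t)-\widehat B_n(t)|$. Then $\EE(\Delta_n\mid\calP_n)\to0$ almost surely.
\end{lemma}

For Theorem~\ref{thm:main} alone one may choose $m_n=n^{\alpha/4}$, and then the trivial bound $\Delta_n\le2n^{-\alpha/2}(N(m_n)+m_n)$ suffices. The following argument is needed only to cover the whole range \eqref{eq:eps}.

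\begin{proof}
Let $L_n:=\sup_{u\le m_n}|N(u)-u|$. By \eqref{eq:kernels}, $M(b_t\ind{x\le m_n})$ is the average, with respect to $e^{-y}\dd y$, of $N(u)-u$ at $u=m_n\wedge(t/y)^\alpha$. Its absolute value is thus at most $L_n$. Next, with $k=N(m_n)$,
\[
M\bigl((a_t-b_t)\ind{x\le m_n}\bigr)=\sum_{j\le k}\bigl(\ind{\tau_j\le t}-\PP(\tau_j\le t\mid\calP)\bigr).
\]
Given $\calP$ the $\tau_j$ are independent, and we use the usual symmetrization \citep[Section 2.3]{vdv96}. Let $(\tau_j')$ be a conditionally independent copy of $(\tau_j)$, and let $(\xi_j)$ be i.i.d.\ uniform signs independent of everything else. Writing $\EE_\calP=\EE(\cdot\mid\calP)$, we have
\begin{align*}
\EE_\calP\sup_t\bigl|M\bigl((a_t-b_t)\ind{x\le m_n}\bigr)\bigr|
&\le\EE_\calP\sup_t\Bigl|\sum_{j\le k}\xi_j\bigl(\ind{\tau_j\le t}-\ind{\tau_j'\le t}\bigr)\Bigr|\\
&\le2\,\EE_\calP\max_{i\le k}|\xi_1+\dots+\xi_i|\le4\sqrt k .
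\end{align*}
The first step uses Jensen's inequality and symmetry. The second uses the triangle inequality and arranges the $\tau_j$, and the $\tau_j'$, in increasing order. The third is Doob's inequality. Altogether,
\[
\EE(\Delta_n\mid\calP)\le n^{-\alpha/2}\bigl(2L_n+4\sqrt{N(m_n)}\bigr).
\]
The right-hand side is $\calP_n$-measurable, so it also bounds $\EE(\Delta_n\mid\calP_n)$. By the law of the iterated logarithm for $N$ it is almost surely $O(\sqrt{\epsilon_n\log\log n})$, which tends to $0$ by \eqref{eq:eps}.
\end{proof}

\subsection{De-Poissonization}

Up to small errors, $W_n+Y_n$ and $Y_n$ are the processes $A_n$ and $B_n$ read at the random times
\[
\rho_n(t):=R\,G_{\floor{nt}}/n,\qquad\rho_n'(t):=R\,\floor{nt}/n,\qquad t\in[0,1].
\]
Write $\|\cdot\|$ for the supremum norm on $[0,1]$.

\begin{lemma}\label{lem:depoisson}
Let $\eta_n:=n^{-\alpha/2}\max_{k\le n}|G_k^\alpha-k^\alpha|$. Almost surely, $\eta_n\to0$ and
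\[
\|W_n+Y_n-A_n\circ\rho_n\|\le S_\alpha\eta_n,\qquad\|Y_n-B_n\circ\rho_n'\|\le n^{-\alpha/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mean}, \eqref{eq:SR} and \eqref{eq:embed},
\begin{align*}
K_k-S_\alpha k^\alpha&=n^{\alpha/2}A_n(RG_k/n)+S_\alpha(G_k^\alpha-k^\alpha),\\
\EE(K_k\mid\calP)-S_\alpha k^\alpha&=n^{\alpha/2}B_n(Rk/n)+\sum_{j\ge1}\bigl(e^{-kP_j^\downarrow}-(1-P_j^\downarrow)^k\bigr).
\end{align*}
The last sum lies in $[0,1]$, because $\sum_jP_j^\downarrow=1$ and, for $p\in(0,1)$,
\[
0\le e^{-kp}-(1-p)^k\le ke^{-(k-1)p}(e^{-p}-1+p)\le(kpe^{-kp})\,e^p\,p\le p .
\]
This proves the two bounds. Finally, the inequality $|u^\alpha-1|\le|u-1|$ for $u\ge0$ and the law of the iterated logarithm give, almost surely,
\[
|G_k^\alpha-k^\alpha|\le k^{\alpha-1}|G_k-k|=O\bigl(k^{\alpha-1/2}\sqrt{\log\log k}\bigr).
\]
As $\alpha<1$, this is $o(k^{\alpha/2})$, and so $\eta_n\to0$.
\end{proof}

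\subsection{Joint convergence}

\begin{proof}[Proof of Theorem~\ref{thm:quenched} for $\theta=0$]
Fix an $\omega$ for which Proposition~\ref{prop:poisson} holds and \eqref{eq:freeze} holds with $H=e^{-R}$. Put $r:=R(\omega)$. All limits below are taken under $\PP^n_\omega$.

By \eqref{eq:freeze}, $R\to r$ in probability, and hence $S_\alpha\to cr^\alpha$. The sequence $(G_k)$ is independent of $\calP$, so it keeps its unconditional law. Consequently both errors in Lemma~\ref{lem:depoisson} tend to $0$ in probability. By the law of large numbers, $\rho_n$ and $\rho_n'$ both converge uniformly in probability to the deterministic function $t\mapsto rt$.

When $\rho_n$ and $\rho_n'$ are within $\delta\le1$ of this function,
\[
\|A_n\circ\rho_n-A_n(r\,\cdot)\|+\|B_n\circ\rho_n'-B_n(r\,\cdot)\|\le w_{r+1}(A_n,\delta)+w_{r+1}(B_n,\delta).
\]
The limit in Proposition~\ref{prop:poisson} is continuous, so the right-hand side tends to $0$ in probability as $n\to\infty$ and then $\delta\downarrow0$. The same proposition and Slutsky's lemma now give $(W_n+Y_n,Y_n)\Rightarrow(A(r\,\cdot),B(r\,\cdot))$. Subtraction is continuous at pairs of continuous paths, so
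\[
(W_n,Y_n)\Rightarrow c^{1/2}\bigl(\Zone(r\,\cdot),\Ztwo(r\,\cdot)\bigr)\overset{d}{=}(cr^\alpha)^{1/2}\bigl(\Zone,\Ztwo\bigr)\quad\text{in }D[0,1]^2 .
\]
The equality in law holds because the covariances \eqref{eq:cov} are homogeneous of degree $\alpha$. Since $cr^\alpha=S_\alpha(\omega)$, the theorem is proved.
\end{proof}

\begin{remark}
The reduction to $\theta=0$ did not use the form of $Q$. It applies, on the event $\{Q>0\}$, to any $\calP$-measurable probability density. Theorems~\ref{thm:main} and~\ref{thm:quenched} therefore hold for every exchangeable partition whose ranked frequencies have a law absolutely continuous with respect to that of the $(\alpha,0)$ model.
\end{remark}

\end{document}
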